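\documentclass[reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem*{cor*}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vo}{\mathbf{0}}
\newcommand{\ve}{\varepsilon}
\newcommand{\D}{\Delta_Q}
\newcommand{\Mq}{\|Q\|}
\newcommand{\mq}{m(Q)}
\newcommand{\Sing}{\mathfrak{S}(Q)}
\newcommand{\J}{\mathfrak{J}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Integer zeros of diagonal quadratic forms]{Integer zeros of diagonal quadratic forms:\\ a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

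\subjclass[2020]{11D45 (11P55, 11E20)}

\begin{abstract}
We give a short proof of a uniform upper bound for the number of integer zeros, in a box, of a diagonal quadratic form in at least four variables. The bound stated by Browning can fail when a large square divides all but one of the coefficients. We supply the missing factor, and we recover his bound for every family of forms for which it is true.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 4$ and let
$$
Q(\x)=A_1x_1^2+\cdots+A_nx_n^2,
$$
where the $A_j$ are non-zero integers, not all of one sign, with greatest common divisor $1$. Put
$$
\D=A_1\cdots A_n,\qquad \mq=\min_j|A_j|,\qquad \Mq=\max_j|A_j|.
$$
When $n=4$ we always assume that $\D$ is not a square. We seek upper bounds, uniform in $Q$, for
$$
N(Q;B)=\#\{\x\in\Z^n:\ Q(\x)=0,\ |\x|\leq B\},
$$
where $|\x|=\max_j|x_j|$. Let $\delta_n=1$ if $n\geq 6$ is even, and let $\delta_n=0$ otherwise. The main theorem of Browning \cite[Theorem 1]{B} asserts that
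\begin{equation}\label{claim}
N(Q;B)\ll_{\ve,n}\Big(\frac{B^{n-2}}{\mq^{1/2}\Mq^{1/2}}
+\frac{\Mq^{2n+3}B^{(n-1+\delta_n)/2+\ve}}{\mq^{3n/4+3}|\D|^{1/2}}\Big)|\D|^\ve
\end{equation}
for all $B\geq1$ and $\ve>0$. His argument follows the dependence on $Q$ through Heath-Brown's form \cite{HB} of the delta method of Duke, Friedlander and Iwaniec \cite{DFI}, and takes some estimates from work with Dietmann \cite{BD}.

The bound \eqref{claim} is false in this generality. For even $k\geq2$ consider
\begin{equation}\label{example}
Q_k(\x)=(k-1)^2x_1^2-k^2(x_2^2+\cdots+x_n^2).
\end{equation}
This form is primitive, and its discriminant is negative when $n=4$. If $\ell$ is odd and positive, then $\ell^2$ is a sum of $n-1$ squares in $\gg_n\ell^{n-3}$ ways. Indeed, Hurwitz's formula \cite{O} gives at least $6\ell$ representations by three squares. For $n\geq5$ we give $n-5$ of the variables arbitrary even values in $[0,\ell/n]$, and use Jacobi's theorem \cite[Theorem 386]{HW}, by which an odd $h>0$ is a sum of four squares in at least $8h$ ways. Now take $x_1=ky$ and $\ell=(k-1)y$, and sum over odd positive $y\leq B/k$. This gives
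\begin{equation}\label{lower}
N(Q_k;B)\gg_n k^{-1}B^{n-2}\qquad(B\geq k).
\end{equation}
On letting $B\to\infty$ in \eqref{claim} we would obtain $k^{-1}\ll_{\ve,n}k^{-2+2n\ve}$, which fails for small $\ve$ and large $k$.

The fault lies in the bound $\Sing\ll_{\ve,n}|\D|^\ve$ for the singular series \cite[Proposition 3]{B}. Its proof assumes that $ax^2\equiv b\pmod{p^k}$ has at most two roots when $p\nmid 2a$, whereas $x^2\equiv0\pmod{p^2}$ has $p$ roots. We have not seen this noted elsewhere. To make the correction, let $\kappa_Q$ be the largest integer whose square divides
$$
h_Q=\gcd\{A_jA_l:\ 1\leq j<l\leq n\}.
$$
The definition of $\Sing$ is recalled in \eqref{defs} below.

\begin{theorem}\label{main}
Let $n\geq4$, with $\D$ not a square if $n=4$. For all $B\geq1$ and $\ve>0$,
$$
N(Q;B)\ll_{\ve,n}\frac{\Sing B^{n-2}}{\mq^{1/2}\Mq^{1/2}}
+\Mq^{(3n-1+\delta_n)/4+\ve}B^{(n-1+\delta_n)/2+\ve}.
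$$
Moreover, $\Sing\ll_{\ve,n}\kappa_Q|\D|^\ve$.
\end{theorem}

Since $\mq^{3n/4+3}|\D|^{1/2}\leq\Mq^{5n/4+3}$ and $\Mq\leq|\D|$, our second term never exceeds the one in \eqref{claim}. Thus \eqref{claim} holds for all $Q$ once its first term is multiplied by $\kappa_Q$. As $\kappa_{Q_k}=k$, it follows from \eqref{lower} that no smaller power of $\kappa_Q$ will do. We also recover \eqref{claim} unchanged wherever that is possible.

\begin{cor*}
The bound \eqref{claim} holds for the forms $Q$ in which no square of a prime divides $n-1$ of the coefficients. More generally, it holds on a family of forms if and only if, on that family and for each $\ve>0$,
\begin{equation}\label{necessary}
\limsup_{B\to\infty}\frac{N(Q;B)}{B^{n-2}}\ll_{\ve,n}\frac{|\D|^\ve}{\mq^{1/2}\Mq^{1/2}}.
\end{equation}
\end{cor*}

Let $M(Q;Y)$ be the number of integer zeros of $Q$ with $\max_j|A_jx_j^2|\leq Y$. The forms \eqref{example} also contradict the estimate for this quantity in \cite[Theorem 2]{B}. Our argument corrects that result too, and extends it to four variables.

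\begin{theorem}\label{main2}
Let $n\geq4$, with $\D$ not a square if $n=4$. For all $Y\geq1$ and $\ve>0$,
$$
M(Q;Y)\ll_{\ve,n}\frac{\Sing Y^{(n-2)/2}}{|\D|^{1/2}}+\Mq^{n/2+\ve}Y^{(n-1+\delta_n)/4+\ve}.
$$
\end{theorem}

Several related results have appeared since \cite{B}. For $n=4$, Browning and Heath-Brown \cite{BHB}, and Browning and Verzobio \cite{BV}, obtain uniform bounds by cutting the quadric into conics. These can be much stronger than ours when $B$ is small in terms of $Q$. However, the first loses a power of the square-full part of $\D$, and the second loses a factor $B^\ve$. The bound in \cite{BV} already involves the factor $h_Q^{1/2}\geq\kappa_Q$. For a fixed form, Getz \cite{G} has sharpened Heath-Brown's error term when $n$ is even, and Dymov, Kuksin, Maiocchi and Vl\u{a}du\c{t} \cite{DKMV} have widened the class of weights.

Our proof keeps the outline of \cite{HB} and \cite{B}: a smooth dissection of the circle, Poisson summation, and cancellation over the modulus when $n=4$. It is shorter for two reasons. First, both the weight and the dissection are built from Gaussians, and the arc at $a/q$ is parametrised by $a/q+y/q^2$. The resulting integrands are explicit and do not oscillate as $q$ varies. A single estimate by absolute values, Lemma \ref{integral}, then replaces the whole analysis of oscillatory integrals in \cite[\S4]{B}, and no sum has to be truncated. Secondly, the cancellation needed for $n=4$ comes from the periodicity of a character. This removes Perron's formula, the P\'olya--Vinogradov inequality and the estimates for $L$-functions in the critical strip, and one derivation serves for all $n\geq4$. The proof uses nothing deeper than Poisson summation, quadratic reciprocity and the evaluation of Gauss sums.

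The ingredients have precedents. Gaussian weights are classical for quadratic forms; see Niedermowwe \cite{N} for their use in the circle method. The delta method is expressed through weights on Farey arcs in \cite{BGHS} and \cite{MV}, and with Schwartz kernels in \cite{G}. Lemma \ref{unity} is a Gaussian instance of this, and is akin to Nelson's unfolding of Petersson norms \cite{Ne}. Lemma \ref{gauss} is standard (compare \cite[\S\S9--11]{HB}).

From now on implied constants depend at most on $n$ and $\ve$, and $\ve$ is a small positive number that may change from line to line. We put $e(\alpha)=e^{2\pi i\alpha}$ and $e_q(\alpha)=e(\alpha/q)$. A star restricts a sum to reduced residues, and complex square roots are principal.

\section{Preliminaries}

Let $X\geq1$, and choose real numbers $P_j$ with $|A_j|\leq P_j\leq\Mq$. Define
$$
\Theta(\alpha)=\sum_{\x\in\Z^n}e^{-\pi(P_1x_1^2+\cdots+P_nx_n^2)/X^2}e(\alpha Q(\x)),
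\qquad G=\int_0^1\Theta(\alpha)\dd\alpha.
$$
Thus $G$ counts the zeros of $Q$ with a Gaussian weight. For $\vc\in\Z^n$ let
$$
S_q(\vc)=\sumstar_{a\bmod q}\ \sum_{\vb\bmod q}e_q(aQ(\vb)+\vb\cdot\vc).
$$
The singular series and the singular integral are
\begin{equation}\label{defs}
\Sing=\sum_{q=1}^\infty q^{-n}S_q(\vo),\qquad
\J=\int_{\R}\prod_{j=1}^n(P_j-2iA_j\beta)^{-1/2}\dd\beta.
\end{equation}
The next two results are proved in \S\ref{derivation} and \S\ref{series} respectively.

\begin{pro}\label{asymptotic}
The series $\Sing$ converges, and
$$
G=\Sing\J X^{n-2}+O\big(\Mq^{n/2+\ve}X^{(n-1+\delta_n)/2+\ve}\big).
$$
\end{pro}

\begin{pro}\label{ss}
We have $0\leq\Sing\ll\kappa_Q|\D|^\ve$.
\end{pro}

To deduce Theorem \ref{main}, take every $P_j=\Mq$ and $X=\Mq^{1/2}B$. Then $N(Q;B)\leq e^{\pi n}G$, and the error term in Proposition \ref{asymptotic} is the second term of the theorem. Replacing $\beta$ by $\Mq\beta$ in \eqref{defs}, we find that
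$$
|\J|X^{n-2}\leq B^{n-2}\int_\R\frac{\dd\beta}{(\Mq|\beta|)^{1/2}(1+\mq^2\beta^2)^{(n-1)/4}}
\ll\frac{B^{n-2}}{\mq^{1/2}\Mq^{1/2}}.
$$
This proves Theorem \ref{main}, and with it the first part of the corollary, where $\kappa_Q=1$.

For the second part, \eqref{necessary} is necessary because $(n-1+\delta_n)/2<n-2$. Conversely, with the same choice of $P_j$ and $X$, write $\Sing\J X^{n-2}=c_QB^{n-2}$. Then $B^{2-n}G\to c_Q$ as $B\to\infty$. Since
$$
G\leq\sum_{k\geq1}e^{-\pi(k-1)^2}N(Q;kB),
$$
we have $c_Q\ll\limsup B^{2-n}N(Q;B)$. Hence \eqref{necessary} and Proposition \ref{asymptotic} give \eqref{claim}.

For Theorem \ref{main2}, take $P_j=|A_j|$ and $X=Y^{1/2}$. It suffices to note that $M(Q;Y)\leq e^{\pi n}G$ and $\J\ll|\D|^{-1/2}$.

We now prepare for the proof of Proposition \ref{asymptotic}. The circle will be dissected by means of the function
$$
K(s)=2\sum_{k=1}^\infty(2\pi k^2s-1)e^{-\pi k^2s}\qquad(s>0).
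$$

\begin{lemma}\label{unity}
Both $K(s)$ and $sK'(s)$ are $O(e^{-s})$ for $s\geq1$, and both $K(s)-1$ and $sK'(s)$ are $O(e^{-1/s})$ for $s\leq1$. For every real $\alpha$,
\begin{equation}\label{partition}
\sum_{q=1}^\infty\ \sum_{\substack{a\in\Z\\ \gcd(a,q)=1}}K\Big(\frac{q^2}{X^2}+X^2(q\alpha-a)^2\Big)=1-K(X^2).
\end{equation}
\end{lemma}

\begin{proof}
The bounds for $s\geq1$ are clear. The function $\vartheta(s)=\sum_{k\in\Z}e^{-\pi k^2s}$ satisfies $\vartheta(s)=s^{-1/2}\vartheta(1/s)$. Hence
$$
1-K(s)=\vartheta(s)+2s\vartheta'(s)=-2s^{-3/2}\vartheta'(1/s),
$$
which gives the bounds for $s\leq1$.

The lattice $\Lambda=\{(q/X,X(q\alpha-a)):q,a\in\Z\}$ has determinant $1$, so its dual is its rotation through a right angle. By Poisson summation,
$$
\sum_{\vv\in\Lambda}e^{-\pi t\,\vv\cdot\vv}=t^{-1}\sum_{\vv\in\Lambda}e^{-\pi\,\vv\cdot\vv/t}\qquad(t>0).
$$
Differentiating at $t=1$, we obtain
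$$
\sum_{\vv\in\Lambda\setminus\{\vo\}}(2\pi\,\vv\cdot\vv-1)e^{-\pi\,\vv\cdot\vv}=1.
$$
The non-zero multiples of a primitive vector $\vv$ contribute $K(\vv\cdot\vv)$ to this sum. Up to sign, the primitive vectors are $(0,X)$ and those with $q\geq1$ and $\gcd(a,q)=1$. This proves \eqref{partition}.
\end{proof}

For $r>0$ and $y\in\R$ we write
$$
s=r+\frac{y^2}{r},\qquad z_j=P_jr-2iA_jy,\qquad
\Phi_\vc(r,y)=\prod_{j=1}^nz_j^{-1/2}e^{-\pi c_j^2/z_j}.
$$
Since $rs=r^2+y^2$, we have
\begin{equation}\label{z}
A_j^2rs\leq|z_j|^2\leq4P_j^2rs,\qquad
\operatorname{Re}\frac1{z_j}=\frac{P_jr}{|z_j|^2}\geq\frac1{4\Mq s}.
\end{equation}
Take $\alpha=a/q+y/q^2$ and $r=q^2/X^2$, so that the argument of $K$ in \eqref{partition} is $s$. Split $\x$ into residue classes $\vb$ modulo $q$, and apply the Poisson formula
$$
\sum_{k\in\Z}e^{-\pi z(k+b/q)^2}=z^{-1/2}\sum_{c\in\Z}e^{-\pi c^2/z}e_q(bc)
\qquad(\operatorname{Re}z>0)
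$$
in each variable. This gives
$$
\sumstar_{a\bmod q}\Theta\Big(\frac aq+\frac y{q^2}\Big)=\sum_{\vc\in\Z^n}S_q(\vc)\Phi_\vc(r,y).
$$
Now multiply \eqref{partition} by $\Theta(\alpha)$ and integrate over $[0,1]$. As $\Theta$ has period $1$, the integers $a$ in one class modulo $q$ combine to give an integral over $\R$. Therefore
\begin{equation}\label{expansion}
(1-K(X^2))G=\sum_{\vc\in\Z^n}\sum_{q=1}^\infty q^{-2}S_q(\vc)I_\vc(q^2/X^2),
\end{equation}
where
$$
I_\vc(r)=\int_\R K(s)\Phi_\vc(r,y)\dd y.
$$
Everything here converges absolutely, since $K(s)\ll e^{-s}$ and \eqref{z} gives $\sum_\vc|\Phi_\vc|\ll(rs)^{-n/4}(1+\Mq s)^{n/2}$.

\section{Estimating the exponential sums}

Put $f_\vc(q)=q^{-n/2-1}S_q(\vc)$, and let
$$
Q^*(\vc)=\sum_{j=1}^n\frac{\D}{A_j}c_j^2,\qquad R=\operatorname{lcm}(|A_1|,\ldots,|A_n|).
$$
Let $\chi(q)$ be the Jacobi symbol $(\frac{\D}{q})=\prod_j(\frac{A_j}{q})$ for odd $q\geq1$, and let $\chi(q)=0$ for even $q$. By quadratic reciprocity $\chi$ is a character modulo $4R$, which is non-principal if $\D$ is not a square.

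\begin{lemma}\label{gauss}
The function $f_\vc$ is multiplicative, and
\begin{equation}\label{trivial}
f_\vc(q)\ll\prod_{j=1}^n\gcd(q,A_j)^{1/2}\leq|\D|^{1/2}.
\end{equation}
If $\gcd(q,2\D)=1$ then
\begin{equation}\label{good}
f_\vc(q)=\frac{\iota_q^n\chi(q)}{q}\sumstar_{a\bmod q}\Big(\frac aq\Big)^ne_q\big(-\overline{4a\D}\,Q^*(\vc)\big),
\end{equation}
where $\iota_q\in\{1,i\}$ and the bar denotes an inverse modulo $q$.
\end{lemma}

\begin{proof}
For coprime $u$ and $v$, put $a=va_1+ua_2$ and $\vb=v\vb_1+u\vb_2$. The summand of $S_{uv}(\vc)$ becomes
$$
e_u(v^2a_1Q(\vb_1)+\vb_1\cdot\vc)\,e_v(u^2a_2Q(\vb_2)+\vb_2\cdot\vc),
$$
which proves multiplicativity. The sum over $\vb$ in $S_q(\vc)$ is the product of the sums $T_j=\sum_{b\bmod q}e_q(aA_jb^2+c_jb)$. Squaring and differencing gives
$$
|T_j|^2\leq q\,\#\{h\bmod q:\ q\mid2A_jh\}\leq2q\gcd(q,A_j),
$$
whence \eqref{trivial}. If $\gcd(q,2\D)=1$, we complete the square and use Gauss's evaluation to get $T_j=\iota_q(\frac{aA_j}{q})q^{1/2}e_q(-\overline{4aA_j}c_j^2)$. This gives \eqref{good}.
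\end{proof}

Write $\gamma=(1+\delta_n)/2$, and note that $\gamma<n/2-1$ for every $n\geq4$.

\begin{lemma}\label{average}
For all $\vc\in\Z^n$ and $t\geq1$,
$$
F_\vc(t):=\sum_{q\leq t}f_\vc(q)\ll|\D|^{1/2+\ve}(1+|\vc|)^\ve t^{\gamma+\ve}.
$$
\end{lemma}

\begin{proof}
If $\delta_n=1$ this follows from \eqref{trivial}, so we may suppose that $\gamma=1/2$. Write $q=uv$, where every prime factor of $u$ divides $2\D$ and $\gcd(v,2\D)=1$. The number of possible $u\leq t$ is at most
$$
t^\ve\prod_{p\mid2\D}(1-p^{-\ve})^{-1}\ll(t|\D|)^\ve.
$$
It is therefore enough to prove the stated bound for $f_\vc(u)V(t/u)$, where $V(Z)$ is the sum of $f_\vc(v)$ over the $v\leq Z$ coprime to $2\D$.

Suppose that $n$ is odd and $p\nmid2\D$. By \eqref{good} we have $|f_\vc(p^k)|\leq1$. Also $|f_\vc(p)|\leq p^{-1/2}$, since for $q=p$ the sum over $a$ is a Gauss sum. Thus
$$
|V(Z)|\leq Z^{1/2+\ve}\prod_p\Big(1+p^{-1-\ve}+\sum_{k\geq2}p^{-k(1/2+\ve)}\Big)\ll Z^{1/2+\ve},
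$$
and \eqref{trivial} completes this case.

Suppose that $n=4$. The sum in \eqref{good} is now a Ramanujan sum, equal to $\sum_{d\mid\gcd(q,Q^*(\vc))}d\mu(q/d)$. Hence
\begin{equation}\label{ramanujan}
V(Z)=\sum_{h\leq Z}\frac{\mu(h)\chi(h)}{h}\sum_{\substack{d\leq Z/h\\ d\mid Q^*(\vc)}}\chi(d).
\end{equation}
If $Q^*(\vc)\neq0$, the divisor bound gives $V(Z)\ll(|\D||\vc|Z)^\ve$, which suffices by \eqref{trivial}. If $Q^*(\vc)=0$, the inner sum has modulus at most $\min\{Z,4R\}\leq2(RZ)^{1/2}$, because $\chi$ is non-principal. In this case
$$
f_\vc(u)V(t/u)\ll t^{1/2+\ve}\Big(\frac Ru\prod_{j=1}^n\gcd(u,A_j)\Big)^{1/2}\leq t^{1/2+\ve}|\D|^{1/2}.
$$
To check the last inequality at a prime $p$, choose $l$ such that $A_l$ and $R$ have the same $p$-adic order. Then use $\gcd(u,A_l)\mid u$, and $\gcd(u,A_j)\mid A_j$ for $j\neq l$.
\end{proof}

\section{Estimating the integrals}

The substitution $y=r\beta$ shows that $\int_\R\Phi_\vo(r,y)\dd y=r^{1-n/2}\J$. We remove this main term by setting
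$$
E_\vo(r)=I_\vo(r)-r^{1-n/2}\J,\qquad E_\vc(r)=I_\vc(r)\quad(\vc\neq\vo).
$$
Thus $E_\vc(r)=\int_\R K_\vc(s)\Phi_\vc(r,y)\dd y$, where $K_\vo=K-1$ and $K_\vc=K$ for $\vc\neq\vo$.

\begin{lemma}\label{integral}
For all $r>0$,
$$
\sum_{\vc\in\Z^n}(1+|\vc|)^\ve\big(|E_\vc(r)|+r|E_\vc'(r)|\big)\ll\frac{\Mq^{n/2+\ve}}{|\D|^{1/2}}(r+r^2)^{1/2-n/4}.
$$
\end{lemma}

\begin{proof}
Let $W=\sum_jc_j^2\operatorname{Re}(1/z_j)$. By \eqref{z},
$$
|\Phi_\vc|\leq|\D|^{-1/2}(rs)^{-n/4}e^{-\pi W},\qquad W\geq\frac{|\vc|^2}{4\Mq s}.
$$
With $y$ held fixed, we have
$$
\Big|r\frac{\partial s}{\partial r}\Big|\leq s,\qquad
\Big|r\frac{\partial z_j}{\partial r}\Big|\leq|z_j|,\qquad
\Big|r\frac{\partial}{\partial r}\frac1{z_j}\Big|=\frac{P_jr}{|z_j|^2}=\operatorname{Re}\frac1{z_j}.
$$
The last identity is the reason for our parametrisation of the arcs. It gives $|r\,\partial\Phi_\vc/\partial r|\leq(n/2+\pi W)|\Phi_\vc|$, and the extra factor is absorbed by $e^{-\pi W}$. Hence $K_\vc(s)\Phi_\vc$ and $r\,\partial(K_\vc(s)\Phi_\vc)/\partial r$ are both
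$$
\ll|\D|^{-1/2}(rs)^{-n/4}U_\vc,\qquad
U_\vc=\big(|K_\vc(s)|+s|K'(s)|\big)e^{-|\vc|^2/(4\Mq s)}.
$$
For every $T>0$ we have $\sum_{\vc\neq\vo}(1+|\vc|)^\ve e^{-|\vc|^2/T}\ll T^{(n+\ve)/2}$. The bounds in Lemma \ref{unity} therefore show that
\begin{align*}
\sum_{\vc\in\Z^n}(1+|\vc|)^\ve U_\vc
&\ll|K(s)-1|+s|K'(s)|+(\Mq s)^{(n+\ve)/2}e^{-s}\\
&\ll\Mq^{n/2+\ve}\Big(\frac{s}{1+s}\Big)^{n/4}.
\end{align*}
Since $r(1+s)=r+r^2+y^2$, the sum in the lemma is
$$
\ll\frac{\Mq^{n/2+\ve}}{|\D|^{1/2}}\int_\R\frac{\dd y}{(r+r^2+y^2)^{n/4}}
\ll\frac{\Mq^{n/2+\ve}}{|\D|^{1/2}}(r+r^2)^{1/2-n/4}.
$$
The same majorant justifies differentiation under the integral sign.
\end{proof}

\section{Derivation of Proposition \ref{asymptotic}}\label{derivation}

Take $\ve$ so small that $\gamma+\ve<n/2-1$. The series $\Sing=\sum_qf_\vo(q)q^{1-n/2}$ converges by Lemma \ref{average} and partial summation. Also $G\leq\Theta(0)\ll X^n$, so that $K(X^2)G\ll1$. On writing $g_\vc(t)=t^{n/2-1}E_\vc(t^2/X^2)$, we may therefore restate \eqref{expansion} as
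$$
G=\Sing\J X^{n-2}+\sum_{\vc\in\Z^n}\sum_{q=1}^\infty f_\vc(q)g_\vc(q)+O(1).
$$
Lemma \ref{integral} gives
$$
\sum_{\vc\in\Z^n}(1+|\vc|)^\ve\big(|g_\vc(t)|+t|g_\vc'(t)|\big)
\ll\frac{\Mq^{n/2+\ve}}{|\D|^{1/2}}\Big(\frac{X}{1+t/X}\Big)^{n/2-1}.
$$
Together with Lemma \ref{average}, this shows that $F_\vc(t)g_\vc(t)\to0$ as $t\to\infty$, and that
\begin{align*}
\sum_{\vc}\sum_qf_\vc(q)g_\vc(q)
&=-\sum_\vc\int_1^\infty F_\vc(t)g_\vc'(t)\dd t\\
&\ll\Mq^{n/2+\ve}X^{n/2-1}\int_0^\infty\frac{t^{\gamma+\ve-1}\dd t}{(1+t/X)^{n/2-1}}\\
&\ll\Mq^{n/2+\ve}X^{n/2-1+\gamma+\ve}.
\end{align*}
As $n/2-1+\gamma=(n-1+\delta_n)/2$, Proposition \ref{asymptotic} follows.

\section{The singular series}\label{series}

It remains to prove Proposition \ref{ss}. We factor $q=uv$ as in the proof of Lemma \ref{average}, and first consider
$$
D(Z)=\sum_{\substack{v\leq Z\\ \gcd(v,2\D)=1}}v^{1-n/2}f_\vo(v).
$$
Here $|f_\vo(v)|\leq1$ by \eqref{good}. So for $n\geq5$ the series converges absolutely, and $D(\infty)\ll1$. For $n=4$ we expand the Ramanujan sum as in \eqref{ramanujan} to get
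$$
D(Z)=\sum_{h\leq Z}\frac{\mu(h)\chi(h)}{h^2}\sum_{d\leq Z/h}\frac{\chi(d)}{d}.
$$
The inner sum is $O(\log4R)$, since the terms with $d>4R$ contribute $O(1)$ by partial summation. Hence $D(Z)$ tends to $D(\infty)=L(1,\chi)/L(2,\chi)\ll|\D|^\ve$.

Now fix $p\mid2\D$. Order the coefficients so that their $p$-adic orders satisfy $0=\nu_1\leq\nu_2\leq\cdots\leq\nu_n$. Then $h_Q$ has $p$-adic order $\nu_2$, and $\kappa_Q$ has $p$-adic order $\lfloor\nu_2/2\rfloor$. For $k\geq0$ put $\ell_j=\max\{k-\nu_j,0\}$ and $\ell=\ell_1+\cdots+\ell_n$. By \eqref{trivial},
$$
p^{-kn}S_{p^k}(\vo)\ll p^{k-\ell/2}.
$$
Since $n\geq4$ we have $\ell\geq k+(k-\nu_2)+2\ell_n$, so that $k-\ell/2\leq\nu_2/2-\ell_n$.

If $p$ is odd and $p\nmid a$, Gauss's evaluation gives
$$
\sum_{b\bmod p^k}e_{p^k}(aA_jb^2)=\Big(\frac ap\Big)^{\ell_j}\sum_{b\bmod p^k}e_{p^k}(A_jb^2).
$$
Multiplying over $j$ and summing over $a$, we see that $S_{p^k}(\vo)=0$ unless $\ell$ is even, in which case $k-\ell/2$ is an integer. It follows that
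$$
p^{-kn}S_{p^k}(\vo)\ll p^{\lfloor\nu_2/2\rfloor-\ell_n}.
$$
This also holds for $p=2$, on enlarging the implied constant. Thus the series $\sigma_p=\sum_{k\geq0}p^{-kn}S_{p^k}(\vo)$ converges absolutely and is $O((\nu_n+1)p^{\lfloor\nu_2/2\rfloor})$. Dominated convergence and the divisor bound now give
$$
\Sing=\lim_{Z\to\infty}\sum_uu^{-n}S_u(\vo)D(Z/u)=D(\infty)\prod_{p\mid2\D}\sigma_p\ll\kappa_Q|\D|^\ve.
$$
Finally, for any prime $p$, orthogonality shows that the partial sums of $\sigma_p$ are the densities $p^{-k(n-1)}\#\{\x\bmod p^k:\ p^k\mid Q(\x)\}$, so that $\sigma_p\geq0$. Moreover $D(\infty)\geq0$, by its Euler product if $n\geq5$ and because $L(1,\chi)\geq0$ if $n=4$. Hence $\Sing\geq0$, and Proposition \ref{ss} is proved.

\end{document}
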